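\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Joins and complements below a random degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias, Day and Lewis proved that every non-zero degree below a 2-random
degree satisfies the join property and is the join of a minimal pair of 1-generic
degrees. We prove a common strengthening of these results from Demuth randomness,
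with the $K$-trivial degrees as the only exceptions. It follows that the conclusions
hold throughout the cone below a Demuth random degree exactly when that degree is
weakly 2-random. We also show that every weakly 2-random degree satisfies the join
property, answering a question of the same authors.

The natural further strengthening to complementation is false: every 2-random
degree bounds a degree without the meet property, and below a 3-random degree no
1-generic degree has the meet property. This gives a simple order-theoretic sentence
which holds below every 3-generic degree and fails below every 2-random degree.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once a property is known to hold for almost all Turing degrees, one can ask how
much randomness it requires, and whether it is inherited by the degrees below a random
degree. We consider these questions for three properties. A degree $\dg y$ has
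\begin{itemize}
\item the \emph{join property} if, whenever $\dg 0<\dg z<\dg y$, there is
$\dg g<\dg y$ with $\dg z\vee\dg g=\dg y$;
\item the \emph{meet property} if, whenever $\dg z<\dg y$, there is a non-zero
$\dg g\leq\dg y$ with $\dg z\wedge\dg g=\dg 0$;
\item the \emph{complementation property} if, whenever $\dg 0<\dg z<\dg y$, there
is $\dg g$ with $\dg z\vee\dg g=\dg y$ and $\dg z\wedge\dg g=\dg 0$.
\end{itemize}
Our starting point is the following result of Barmpalias, Day and Lewis
\cite[Theorems 5.1, 9.3 and 10.1]{BDL}.\footnote{Numbers of theorems and questions
in \cite{BDL} refer to the arXiv version.}
\begin{equation}\label{eq:bdl}
\parbox{10.5cm}{Every non-zero degree below a 2-random degree bounds a 1-generic
degree, has the join property, and is the join of a minimal pair of 1-generic degrees.}
\end{equation}

\subsection{Results}
The two standard notions between 1-randomness and 2-randomness are Demuth
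randomness and weak 2-randomness. Neither suffices for \eqref{eq:bdl}, as is shown
in \cite{BDL}. Our first theorem says that below a Demuth random degree only
$K$-trivial degrees can cause trouble. It also obtains all the conclusions of
\eqref{eq:bdl} from a single pair of witnesses.

\begin{thm}\label{th:demuth}
Suppose that $\dg z\leq\dg y\leq\dg x$, where $\dg x$ is Demuth random and $\dg z$
is not $K$-trivial. Then there are 1-generic degrees $\dg g_0,\dg g_1$ such that
\[
\dg g_0\wedge\dg g_1=\dg 0\qquad\text{and}\qquad
\dg g_0\vee\dg g_1=\dg z\vee\dg g_0=\dg z\vee\dg g_1=\dg y .
\]
\end{thm}

Hence 2-randomness can be replaced in \eqref{eq:bdl} by the conjunction of Demuth
randomness and weak 2-randomness. This covers strictly more degrees, and among the
Demuth random degrees it is an exact criterion (Corollary \ref{co:exact}).

For the join property of the random degree itself, Demuth randomness is not needed.
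The next theorem gives a negative answer to \cite[Question 3]{BDL}, which asks whether
some weakly 2-random degree fails the join property.

\begin{thm}\label{th:join}
If $\dg x$ is 1-random and $\dg z\leq\dg x$ is not $K$-trivial, then there is a
1-random $\dg g<\dg x$ with $\dg z\vee\dg g=\dg x$. In particular, every weakly
2-random degree has the join property.
\end{thm}

In Theorem \ref{th:demuth} one would like to have $\dg z\wedge\dg g_0=\dg 0$ as well
when $\dg z<\dg y$. Every degree below a sufficiently random degree would then have
the complementation property. The corresponding statement for category is true
(Proposition \ref{pr:cat}). For measure it fails at every level of randomness.

\begin{thm}\label{th:meet}
Let $\dg y$ be a 1-generic degree which is bounded by a Demuth random degree and
satisfies $\dg y'\not\geq\dg 0''$. Then $\dg y$ has neither the meet property nor
the complementation property.
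\end{thm}

Every 2-random degree bounds such a $\dg y$, and every 1-generic degree below a
3-random degree is of this kind (Corollary \ref{co:meet}). We do not know whether the
hypothesis on $\dg y'$ can be removed.

\subsection{Earlier work}
Kurtz \cite{Kur} showed that the 1-generic degrees are downward dense below almost
every degree, and Kautz \cite{Kau} that every 2-random degree bounds a 1-generic
degree. Bienvenu and Porter \cite{BP} extended the latter result to Demuth random
degrees, using the `fireworks' form of the argument from \cite{RS}. Their theorem is
contained in the case $\dg z=\dg y=\dg x$ of Theorem \ref{th:demuth}. They also noted
that downward density fails below any Demuth random degree which is not weakly
2-random.

Lewis \cite{Lew} showed that low 1-random degrees fail the join property. There are
low Demuth random degrees, so in Theorems \ref{th:demuth} and \ref{th:join} it is not
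enough to assume $\dg z>\dg 0$. The case $\dg x\geq\dg 0'$ of Theorem \ref{th:join}
is due to Day and Miller \cite{DM}, and our contribution is the incomplete case. A
related theorem on joining with random degrees below a PA degree was proved by
Barmpalias and Wang \cite{BW}.

On the side of category, Kumabe \cite{Kum} showed that 2-generic degrees have the
complementation property. Shore \cite{Sho} showed that the theories of the degrees
below sufficiently generic and sufficiently random degrees are different. We return
to this in Section \ref{se:cone}.

\section{Background and notation}

Standard facts quoted without a reference can be found in \cite{DH} or \cite{Nie}.

\subsection{Strings and functionals}
We write $\sigma\ast\tau$ for concatenation and $\sigma\subseteq\tau$ when $\sigma$
is an initial segment of $\tau$, with $\subset$ for the strict relation. The
cylinder of $\sigma$ is $[\sigma]$, the open set generated by a set of strings $V$ is
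$[V]$, and $\mu$ is Lebesgue measure. The $i$th c.e.\ set of strings is $W_i$, the
$k$th partial computable function is $\varphi_k$, and
$\omega^{[e]}=\{\la e,n\ra: n\in\omega\}$. The code of a finite object is assumed to
be at least its length and at least every number occurring in it.

Turing functionals are regarded as computable monotone maps on finite strings, with
$|\Psi^\tau|\leq|\tau|$. We let $\Psi_i$ be the $i$th functional on binary strings. A
\emph{$\Psi$-splitting} is a pair of strings whose $\Psi$-images are incompatible. We
use the following familiar fact.
\begin{equation}\label{eq:split}
\parbox{10.5cm}{Given a $\Phi$-splitting and a $\Psi$-splitting, one can choose
$\sigma$ from the first and $\tau$ from the second so that $\Phi^\sigma$ and
$\Psi^\tau$ are incompatible.}
\end{equation}
Indeed, suppose that one pair of images disagrees at $n$ and the other at $n'\geq n$.
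Each image in the latter pair is defined at $n$, and so disagrees there with an image in
the former.

\subsection{Randomness}
Fix a universal oracle Martin-L\"of test $\{U_m\}$. Thus the sets $U^\zeta_m$ are
finite, uniformly computable and monotone in the string $\zeta$, and
$\mu[U^Z_m]\leq 2^{-m}$ for all $Z$. A set is $n$-random if it is 1-random relative to
$\emptyset^{(n-1)}$, and weakly 2-random if it lies in no null $\Pi^0_2$ class.

A \emph{Demuth test} is a sequence of $\Sigma^0_1$ classes $V_i$ with
$\mu(V_i)\leq 2^{-i}$, whose indices have a computable approximation with a computable
bound on the number of changes. We call the successive approximations the
\emph{versions} of $V_i$. A set is \emph{Demuth random} if it lies in only finitely many
members of each Demuth test. Every 2-random set is Demuth random and weakly 2-random.

The $K$-trivial sets are $\Delta^0_2$ and not 1-random, and they are closed downward under
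$\leq_T$. We also need the following results.
\begin{itemize}
\item[(F1)] If $Z\leq_T X$ and $Z$ is not $K$-trivial, then $X\in[U^Z_m]$ for all $m$
\cite{HNS}.
\item[(F2)] Let $Q$ be a $\Pi^0_1$ class, and let $V_m$ be uniformly $\Sigma^0_1$
classes with $\mu(Q\cap V_m)\leq 2^{-m}$. Then every 1-random member of
$Q\cap\bigcap_mV_m$ computes $\emptyset'$ \cite{FN}.
\item[(F3)] A weakly 2-random set computes no incomputable $\Delta^0_2$ set \cite{DNWY}.
Every other 1-random set computes an incomputable c.e.\ set (Hirschfeldt and Miller, see
\cite[Section 7.2]{DH}).
\item[(F4)] If $A\oplus B$ is 1-random relative to $C$, then $B$ is 1-random relative to
$A\oplus C$ (van Lambalgen).
\end{itemize}

\subsection{Genericity and highness}
A set of strings is \emph{dense along} $Y$ if it contains an extension of each initial
segment of $Y$. A sequence $Y$ is 1-generic if it has an initial segment in every c.e.\
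set which is dense along it, and $n$-generic if this holds relative to
$\emptyset^{(n-1)}$.

We call $Y$ \emph{high} if $Y'\geq_T\emptyset''$, without requiring
$Y\leq_T\emptyset'$. By Martin's theorem, $Y$ is high if and only if it computes a
function which dominates all computable functions. We shall use the following.
\begin{itemize}
\item[(F5)] If $X$ is 2-random then $X'\equiv_TX\oplus\emptyset'$ \cite{Kau}. No
3-random set is high.
\end{itemize}
To deduce the second statement from the first, fix $\Phi$ and consider the classes
$\{X:\Phi^{X\oplus\emptyset'}\supseteq\emptyset''\restr n\}$. Their measures are
uniformly $\emptyset''$-computable, and tend to $0$ by Sacks' theorem on upper cones
relativized to $\emptyset'$. So a subsequence is a Martin-L\"of test relative to
$\emptyset''$.

\section{The join property for random degrees}

In \cite{BDL} the joining partner is kept strictly below $X$ by making it 1-generic.
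This cannot work for all weakly 2-random sets, since some of them compute no 1-generic
set. We also use $\Psi$-splittings to code information which $Z=\Psi^X$ can recover, but
we arrange them into a measure-preserving change of coordinates. Strictness then comes
from van Lambalgen's theorem.

\begin{thm}\label{th:coord}
Let $X\not\geq_T\emptyset'$ be 1-random, and suppose that $Z\leq_TX$ is not $K$-trivial.
Then there is a 1-random set $G\oplus R\equiv_TX$ such that $Z\oplus G\equiv_TX$.
\end{thm}

\begin{proof}
Let $\Psi^X=Z$. We enumerate a set of strings called \emph{nodes}. Each node $\tau$ has
a \emph{rectangle} $[\gamma]\times[\rho]$ with $|\gamma|+|\rho|=|\tau|$.

\head{Construction}
The empty string is a node, with rectangle $2^\omega\times2^\omega$. Given a node $\tau$
with rectangle $[\gamma]\times[\rho]$, do the following for $d=2,3,\dots$ in turn. As
long as there is a $\Psi$-splitting $\tau_0,\tau_1$ of extensions of $\tau$ of length
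$|\tau|+d$, neither of which extends a successor of $\tau$ chosen earlier, take the least
such pair and make both strings \emph{successors} of $\tau$. Successors are nodes.

The successors of $\tau$ are pairwise incompatible, so the sum of $2^{-(d-1)}$ over the
chosen pairs is at most $1$. We can therefore give each pair, when it is chosen, a string
$\kappa$ of length $d-1$ incompatible with those given to the earlier pairs. The
rectangle of $\tau_b$ is $[\gamma\ast\kappa]\times[\rho\ast b]$.

\head{Verification}
The successors of a node have pairwise disjoint rectangles, contained in the rectangle of
that node. Hence incompatible nodes have disjoint rectangles.

We claim that each node $\tau\subset X$ has a successor which is an initial segment of
$X$. Let $Q$ be the $\Pi^0_1$ class of reals which extend $\tau$ but none of its
successors. Any two members of $Q$ have compatible $\Psi$-images, since otherwise the
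construction would have chosen a further pair for some large $d$. So there is a real
$Z^*$ with $\Psi^A\subseteq Z^*$ for all $A\in Q$. Let $V_m$ be the $\Sigma^0_1$ class of
those $A$ with $A\in[U_m^\zeta]$ for some string $\zeta\subseteq\Psi^A$. Then
$Q\cap V_m\subseteq[U^{Z^*}_m]$, so $\mu(Q\cap V_m)\leq2^{-m}$. By (F1) we have
$X\in\bigcap_mV_m$. By (F2) it follows that $X\notin Q$, as claimed.

Thus infinitely many nodes lie along $X$. Their rectangles shrink to a point $(G,R)$,
which is computable from $X$. Conversely, the nodes along $X$ are exactly those whose
rectangles contain $(G,R)$, so $G\oplus R\equiv_TX$. Given a node along $X$, the set $G$
determines the string $\kappa$ used at the next step, and hence the pair
$\tau_0,\tau_1$. Exactly one of $\Psi^{\tau_0},\Psi^{\tau_1}$ is an initial segment of
$Z$, and this identifies the next node. So $Z\oplus G\equiv_TX$.

Finally, given a $\Sigma^0_1$ class $O\subseteq2^\omega\times2^\omega$, let $O^*$ be
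generated by the nodes whose rectangles are contained in $O$. This is a $\Sigma^0_1$
class, uniformly in $O$. The minimal such nodes have disjoint rectangles, so $\mu(O^*)$
is at most the measure of $O$. If $(G,R)\in O$ then $X\in O^*$. A Martin-L\"of test
capturing $G\oplus R$ would therefore give one capturing $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:join}]
Let $X\in\dg x$ be 1-random and let $Z\in\dg z$. If $X\not\geq_T\emptyset'$, take $G$
and $R$ from Theorem \ref{th:coord}. By (F4) we have $R\not\leq_TG$, so $G<_TX$.

If $X\geq_T\emptyset'$ we use the following theorem of \cite{DM}, with $D=X$: if $Z$ is
not $K$-trivial and $D$ is incomputable, then there is a 1-random $G\not\geq_TD$ with
$Z\oplus G\equiv_TZ\oplus D\oplus\emptyset'$.

The last assertion of the theorem holds because, by (F3), a weakly 2-random set computes
no incomputable $K$-trivial set.
\end{proof}

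\section{Degrees bounded by a Demuth random degree}

\subsection{Methodology}
Let $Y=\Theta^X$, and suppose that $Y$ is building a 1-generic set. As in
\cite{Kur,BDL,BP}, a small proportion of the oracles wait for an extension which meets a
given requirement, while the others proceed on the guess that there is none. Proportions
refer to the measure of the sets which $\Theta$ maps to these oracles, and this measure
can keep growing. In \cite{BDL} this is handled locally, by markers which can be injured,
and an infinitary outcome is excluded by a density theorem.

Here we keep a single account for each requirement. Every oracle which needs attention
is made to wait, and we release oracles only when a fixed amount of new measure has
arrived in total. There will be a computable bound on the number of times this happens.
So there is no infinitary outcome, and the oracles which wait forever are covered by a
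Demuth test. In order to release most of the measure while keeping some, we need the
measure to be finely divided. We ensure this by counting a set only after it has entered
a small member of the universal test relative to its own version of $Z$.

The coding is of the kind introduced by Posner and Robinson \cite{PR}. The idea of
meeting a minimal pair requirement by combining two different failed guesses comes from
\cite[Section 10]{BDL}.

\subsection{Joins and diamonds}

\begin{proof}[Proof of Theorem \ref{th:demuth}]
Let $X$ be Demuth random, $\Theta^X=Y$ and $\Lambda^Y=Z$, where $Z$ is not $K$-trivial.
We build $G_0,G_1\leq_TY$ to meet the following requirements, where $b<2$:
\begin{align*}
R_{3i+b}&:\ \text{if $W_i$ is dense along $G_b$, then $G_b$ has an initial segment in
$W_i$};\\
R_{3\la i_0,i_1\ra+2}&:\ \text{if $\Psi_{i_0}^{G_0}=\Psi_{i_1}^{G_1}$ is total, then it
is computable}.
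\end{align*}
We define a partial computable function whose value $L_{e,b}(\gamma)$ is a finite set of
pairwise incompatible extensions of $\gamma$. If $e=3i+b$, then $L_{e,b}(\gamma)$
consists of the first extension of $\gamma$ found in $W_i$, and
$L_{e,1-b}(\gamma)=\{\gamma\}$. If $e=3\la i_0,i_1\ra+2$, then $L_{e,b}(\gamma)$ is the
first $\Psi_{i_b}$-splitting found above $\gamma$. Using \eqref{eq:split}, we have:
\begin{itemize}
\item[(a)] If $\gamma\subset G_b$ and $L_{e,b}(\gamma)$ is undefined, then $R_e$ holds.
\item[(b)] If $L_{e,0}(\gamma_0)$ and $L_{e,1}(\gamma_1)$ are defined, then we can
effectively choose $\gamma_b^*\in L_{e,b}(\gamma_b)$ so that $R_e$ holds whenever
$\gamma^*_0\subset G_0$ and $\gamma^*_1\subset G_1$.
\end{itemize}

The construction is computable, uniformly in a parameter $k$. Let
$\delta_e=2^{-\la k,e\ra-2}$, and choose a computable function $m$ with
$\sum_\sigma2^{-m(e,\sigma)}\leq\delta_e$. Let $\code\zeta=0^{|\zeta|}\ast1\ast\zeta$.

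At stage $s$ we decide which strings of length $s$ are \emph{nodes}. Nodes are thought of
as possible initial segments of $Y$. The \emph{depth} of a node is the number of nodes
which it properly extends, and it is an \emph{$e$-node} if its depth is in
$\omega^{[e]}$. Each node $\sigma$ is given strings $\gamma_0(\sigma)$ and
$\gamma_1(\sigma)$. Each non-empty node is a \emph{passive} or an \emph{active} successor
of the longest node which it properly extends. A string $\zeta$ is \emph{confirmed} at
the $e$-node $\sigma$ by stage $s$ if $|\zeta|<s$ and
$L_{e,b}(\gamma_b(\sigma)\ast\code\zeta)$ converges within $s$ steps for both $b$.

When an $e$-node $\sigma$ is created it becomes an \emph{$e$-gate}, unless there is an
$e$-gate $\sigma'\subset\sigma$ whose successor $\upsilon\subseteq\sigma$ is either
active, or passive with $\Lambda^\upsilon$ not yet confirmed at $\sigma'$.

A gate $\sigma$ has a clopen set $S_\sigma$ of oracles which are being made to wait. This
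set is initially $[\sigma]$, and is always a lexicographic initial segment of $[\sigma]$.
The gate also has a finite prefix-free set of \emph{registered} strings, initially empty.
These are thought of as possible initial segments of $X$. Let $A_\sigma$ be the union of
$[\tau]$ over the registered $\tau$. Let $I_\sigma$ be the union over those with
$[\Theta^\tau]\subseteq S_\sigma$, and let $J_\sigma$ be the union over those with
$[\Theta^\tau]\cap S_\sigma\neq\emptyset$.

\head{Construction}
At stage $0$ the empty string becomes a node, and both of its strings $\gamma_b$ are
empty. At stage $s>0$ perform the following steps in order.
\begin{enumerate}
\item Declare a gate \emph{resolved} if three pairwise incompatible strings have now been
confirmed at it. Fix three such strings when this first happens.
\item For each $e$ and each unresolved $e$-gate $\sigma$, register every $\tau$ of length
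$s$ which extends no string registered at $\sigma$ and satisfies
\[
[\Theta^\tau]\subseteq S_\sigma\qquad\text{and}\qquad
[\tau]\subseteq\big[U_{m(e,\sigma)}^{\Lambda(\Theta^\tau)}\big].
\]
\item For each $e$, consider the sum of $\mu(A_\sigma)$ over all $e$-gates. If it has
grown by more than $\delta_e$ since the last \emph{$e$-release} (or since stage $0$, if
there has been none), perform an $e$-release as follows. For each unresolved $e$-gate
$\sigma$, replace $S_\sigma$ by its smallest lexicographic initial segment which is a
union of cylinders of length $s$ and for which
\begin{equation}\label{eq:inv}
\mu(I_\sigma)\geq\delta_e\,\mu(A_\sigma).
\end{equation}
\item For each $\upsilon$ of length $s$, let $\sigma$ be the longest node with
$\sigma\subset\upsilon$, and let $n\in\omega^{[e]}$ be its depth. If $\sigma$ is not a
gate, or if $[\upsilon]\cap S_\sigma=\emptyset$, make $\upsilon$ a passive successor of
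$\sigma$, with
\[
\gamma_b(\upsilon)=\gamma_b(\sigma)\ast\code{\Lambda^\upsilon}\ast\upsilon(n).
\]
Otherwise, suppose that $\sigma$ is resolved and that $\Lambda^\upsilon$ is incompatible
with two of its three fixed strings, say $\zeta_0$ and $\zeta_1$. Apply (b) to the strings
$\gamma_b(\sigma)\ast\code{\zeta_b}$, and make $\upsilon$ an active successor of $\sigma$
with $\gamma_b(\upsilon)=\gamma_b^*\ast\upsilon(n)$. In all other cases $\upsilon$ is not
a node.
\end{enumerate}
Registration adds the same measure to $I_\sigma$ as to $A_\sigma$. So \eqref{eq:inv}
holds for every $e$-gate at all times, and step (3) can be carried out.

\head{Verification}
Fix $e$, and write $\delta=\delta_e$ and $\epsilon_\sigma=2^{-m(e,\sigma)}$. The second
condition in step (2) gives the following for each $e$-gate $\sigma$.
\begin{equation}\label{eq:fine}
\parbox{10.5cm}{For any string $\zeta$, the strings $\tau$ registered at $\sigma$ with
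$\Lambda(\Theta^\tau)\subseteq\zeta$ have total measure at most $\epsilon_\sigma$.}
\end{equation}

\begin{lem}\label{le:count}
There are at most $\delta^{-2}$ many $e$-releases. Immediately after each of them, the sum
of $\mu(J_\sigma)$ over the unresolved $e$-gates is at most $3\delta$.
\end{lem}

\begin{proof}
Suppose that, at some point, compatible strings $\tau$ and $\tau'$ are registered at
distinct $e$-gates $\sigma$ and $\sigma'$. These gates are then comparable, say
$\sigma\subset\sigma'$. Let $\upsilon\subseteq\sigma'$ be the successor of $\sigma$. Since
$\sigma'$ is a gate, $\upsilon$ is passive and $\Lambda^\upsilon$ has been confirmed at
$\sigma$. The strings $\upsilon$ and $\Theta^\tau$ are compatible, and $[\upsilon]$ has
been disjoint from $S_\sigma$ since the end of stage $|\upsilon|$. If
$\upsilon\subset\Theta^\tau$, then $|\tau|>|\upsilon|$ and $\tau$ could not have been
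registered. So $\Theta^\tau\subseteq\upsilon$. We conclude that
\begin{equation}\label{eq:twice}
[\Theta^\tau]\not\subseteq S_\sigma,\text{ and some string confirmed at $\sigma$ extends
$\Lambda(\Theta^\tau)$.}
\end{equation}

By the first part of \eqref{eq:twice}, the sets $I_\sigma$ for the different $e$-gates are
pairwise disjoint at any time. By \eqref{eq:inv} we get
$\sum_\sigma\mu(A_\sigma)\leq\delta^{-1}$, and the bound on the number of releases
follows.

If $\sigma$ is unresolved, then the set of strings confirmed at $\sigma$ has at most two
maximal elements. By \eqref{eq:fine} and the second part of \eqref{eq:twice}, we can
remove a set of measure at most $2\epsilon_\sigma$ from $A_\sigma$ so that what remains is
disjoint from $A_{\sigma'}$ for all $e$-gates $\sigma'\supset\sigma$. Hence the sum of
$\mu(A_\sigma)$ over the unresolved $e$-gates is at most $1+2\delta\leq2$.

It now suffices to show that $\mu(J_\sigma)\leq\delta\mu(A_\sigma)+\epsilon_\sigma$ for
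unresolved $\sigma$, just after a release at stage $s$. This is clear if
$S_\sigma=\emptyset$. Otherwise let $[\upsilon]$ be the last cylinder of length $s$ in
$S_\sigma$. By minimality, the registered $\tau$ with
$[\Theta^\tau]\subseteq S_\sigma-[\upsilon]$ have total measure less than
$\delta\mu(A_\sigma)$. For any other $\tau$ contributing to $J_\sigma$, the lexicographic
interval $[\Theta^\tau]$ meets $[\upsilon]$. Since $|\Theta^\tau|\leq s$, this means that
$\Theta^\tau\subseteq\upsilon$. By \eqref{eq:fine} these $\tau$ have total measure at most
$\epsilon_\sigma$.
\end{proof}

We define a Demuth test as follows. The first version of $V_{\la k,e\ra}$ is initially
empty. At each $e$-release we begin a new version, consisting of the sets $J_\sigma$ for
the unresolved $e$-gates. At each stage without an $e$-release we add to the current
version the cylinders of the strings just registered at $e$-gates. By Lemma
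\ref{le:count} the number of versions is computably bounded, and each has measure at most
$4\delta_e=2^{-\la k,e\ra}$. Since $X$ is Demuth random, we can fix $k$ such that
$X\notin V_{\la k,e\ra}$ for all $e$.

\begin{lem}\label{le:total}
Infinitely many initial segments of $Y$ are nodes.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is the longest node along $Y$. Then $\sigma$ is an $e$-gate for some
$e$, and $Y\in S_\sigma$ at all stages. If $\sigma$ were ever resolved, two of its three
strings would be incompatible with $Z$, and a long initial segment of $Y$ would become an
active successor. So $\sigma$ is never resolved.

By Lemma \ref{le:count}, $S_\sigma$ has a final value, which is a clopen set containing
$Y$. By (F1) we have $X\in[U^Z_{m(e,\sigma)}]$. Hence some initial segment of $X$ is
registered at $\sigma$, and from then on $X\in J_\sigma$. Whether this happens before or
after the last $e$-release, $X$ belongs to the final version of $V_{\la k,e\ra}$. This
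contradicts the choice of $k$.
\end{proof}

Let $\sigma_0\subset\sigma_1\subset\cdots$ be the nodes along $Y$, and let
$G_b=\bigcup_n\gamma_b(\sigma_n)$. Then $G_b\leq_TY$.

Suppose that $R_e$ fails. By (a) and (b), whenever $\sigma_n$ is an $e$-gate,
$\sigma_{n+1}$ is passive and $\Lambda^{\sigma_{n+1}}$ is eventually confirmed at
$\sigma_n$. By the rule for creating gates, infinitely many $\sigma_n$ are then $e$-gates.
But an $e$-gate $\sigma$ created after all $e$-releases has $S_\sigma=[\sigma]$ forever,
and so has no passive successors. This contradiction shows that $G_0$ and $G_1$ are
1-generic and form a minimal pair.

It remains to recover $Y$. In $G_b$ the string $\gamma_b(\sigma_n)$ is followed by a code
$\code{\zeta_b}$. If $\sigma_{n+1}$ is passive then $\zeta_0=\zeta_1\subset Z$. If it is
active then $\zeta_0\neq\zeta_1$, and neither is an initial segment of $Z$. So each of the
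oracles $G_0\oplus G_1$, $Z\oplus G_0$ and $Z\oplus G_1$ can tell which case applies. In
the passive case the next bit of $G_b$ is $Y(n)$. In the active case, with
$n\in\omega^{[e]}$, exactly one member of $L_{e,b}(\gamma_b(\sigma_n)\ast\code{\zeta_b})$
is an initial segment of $G_b$, and it is followed by $Y(n)$. In either case we obtain
$Y(n)$ and $\gamma_b(\sigma_{n+1})$, and can continue.
\end{proof}

\subsection{The exact level of randomness}

\begin{coro}\label{co:exact}
The following are equivalent for a Demuth random degree $\dg x$.
\begin{enumerate}
\item $\dg x$ is weakly 2-random.
\item The conclusion of Theorem \ref{th:demuth} holds whenever
$\dg 0<\dg z\leq\dg y\leq\dg x$.
\item Every non-zero degree below $\dg x$ has the join property and is the join of a
minimal pair of 1-generic degrees.
\item Every non-zero degree below $\dg x$ bounds a 1-generic degree.
\item $\dg x$ bounds no minimal degree.
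\end{enumerate}
\end{coro}

\begin{proof}
By (F3) and Theorem \ref{th:demuth}, (1) implies (2). The halves of a minimal pair are
strictly below their join, so (2) implies (3). Clearly (3) implies (4), and (4) implies
(5) because 1-generic degrees are not minimal. As noted in \cite{BP}, if (1) fails then
$\dg x$ bounds a non-zero c.e.\ degree by (F3), and hence bounds a minimal degree by
\cite{Yat}.
\end{proof}

This applies to degrees which are not covered by \eqref{eq:bdl}. A set which is Schnorr
random relative to $\emptyset'$ is both Demuth random and weakly 2-random, since the
measures of $\Sigma^0_1$ classes are uniformly $\emptyset'$-computable. Some such sets
are not 2-random. These are not computable from any 2-random set, because a 1-random set
computable from a 2-random set is itself 2-random \cite{MY}.

Demuth randomness cannot be omitted from the corollary, since a weakly 2-random degree can
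be hyperimmune-free, and then it bounds no 1-generic degree.

\section{The meet and complementation properties}

We now ask whether the degrees below a typical degree have the complementation property.
Category and measure give different answers.

\subsection{Category}
The following is an easy variation on Kumabe's theorem \cite{Kum}. As there, we build a
complement all of whose non-zero predecessors are joining partners.

\begin{prop}\label{pr:cat}
Every degree below a 3-generic degree has the complementation property and the meet
property.
\end{prop}

\begin{proof}
Let $\emptyset<_TZ<_TY$, where $Y$ is computable from a 3-generic set. By a theorem of
Martin (see \cite{Joc} and \cite[Section 8]{BDL}), for $n\geq2$ every incomputable set
below an $n$-generic set computes an $n$-generic set. So $Z$ computes a 3-generic set $D$.

Call a string \emph{$e$-barren} if there is no $\Psi_e$-splitting above it, and
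\emph{$e$-fertile} if it has no $e$-barren extension. Both properties pass to extensions,
and every string has an extension with one of them. A \emph{condition} of height $n$ is a
map from $2^{\leq n}$ to strings which preserves proper extension and incompatibility.
Conditions are ordered by extension of maps. Given $e$ and $m$, consider the conditions of
height at least $m$ in which every leaf is $e$-barren or $e$-fertile, and any two distinct
$e$-fertile leaves form a $\Psi_e$-splitting. This set is computable in $\emptyset''$. It
is dense, since we can add new leaves of the two kinds and then extend the fertile ones, a
pair at a time, using \eqref{eq:split}. Letting the lengths of the blocks of zeros in $D$
select successive extensions, we obtain a $D$-computable sequence of conditions which
meets all of these sets. Let $T$ be its union, and let $G=\bigcup_nT(Y\restr n)$.

Clearly $Z\oplus G\equiv_TY$, so $G$ is incomputable. Suppose that $H=\Psi_e^G$ is total
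and incomputable. Then no initial segment of $G$ is $e$-barren, so some $T(Y\restr n_0)$
is $e$-fertile. Hence there are infinitely many $n$ for which the strings $T(\sigma)$,
with $\sigma\supseteq Y\restr n_0$ and $|\sigma|=n$, are pairwise $\Psi_e$-splitting.
Using $T$ we can find these $n$, and $H$ then determines $Y\restr n$. So
$Y\leq_TZ\oplus H$, which shows that $H\not\leq_TZ$. Thus $G$ is a complement of $Z$. The
meet property follows, being trivial for computable $Z$.
\end{proof}

\subsection{Measure}
Theorem \ref{th:meet} follows from the next statement. Note that the set $Z$ is
incomputable, as one sees by taking $G=Y$.

\begin{thm}\label{th:ess}
Let $Y$ be 1-generic, not high, and computable from a Demuth random set. Then there is
$Z<_TY$ such that every incomputable $G\leq_TY$ computes an incomputable set $H\leq_TZ$.
\end{thm}

We first describe the idea. The object $Z$ will be a list of strings converging to $Y$.
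Each string $y$ determines a finite list $h(y)$, and $Z$ is the union of the lists
$h(Y\restr n)$. To defeat a computation of $Y$ from a list $h(b)$, we take a string $a$
occurring in that list and let a fresh extension of $a$ copy $h(b)$. Genericity makes $Y$
use these opportunities if they are dense along it.

The difficulty is that $h(b)$ may already commit $Z$ to some values of a set $H=\Phi^G$,
where $G=\Gamma^Y$. We therefore need $\Phi$ to be still uncommitted above $\Gamma^a$. If
$G\not\leq_TZ$, then $Z$ contains many strings with incompatible $\Gamma$-images, and we
keep $\Phi$ waiting above these images. We give up those onto which much measure is mapped,
so that a Demuth test keeps $G$ out of the remaining ones. A similar use of incompatible
strings to build a Demuth test appears in \cite[Section 3]{BP}. To deal with several
functionals $\Gamma$ at once, the families of waiting strings are nested.

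\begin{proof}[Proof of Theorem \ref{th:ess}]
Replacing $Y$ by the sequence of lengths of its blocks of zeros, we may assume that $Y$ is
a 1-generic element of $\omega^\omega$. In this proof, strings are elements of
$\omega^{<\omega}$ unless they are said to be binary. Let $Y=\Theta^X$ with $X$ Demuth
random. Let $\{\Gamma_e\}$ list the functionals from strings to binary strings, and let
$\{\Xi_j\}$ list the functionals from finite lists of strings to strings.

\head{Histories}
The construction is computable. At stage $s$ it examines only \emph{$s$-small} strings,
meaning those whose length and entries are less than $s$. It makes at most one declaration
at that stage, concerning a string $y\ast s$ with $y$ an $s$-small string. This string may
be declared a \emph{certificate}, or it may be declared a \emph{link} to an $s$-small
string $b$.

The \emph{history} $h(y)$ is a finite list of strings ending with $y$. The history of the
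empty string has one entry. If $y\ast s$ is a link to $b$, then $h(y\ast s)$ is $h(b)$
followed by $y\ast s$. Otherwise it is $h(y)$ followed by $y\ast s$. This is a recursion on
the greatest entry and then on the length, so $h$ is computable and no history has
repetitions. The histories of $s$-small strings, and all declarations about their entries,
are known at the start of stage $s$.

Write $x\preceq y$ if $x$ occurs in $h(y)$, or equivalently if $h(x)$ is an initial segment
of $h(y)$. We shall declare $a\ast s$ a link to $b$ only when $a\preceq b$. Therefore
$x\subseteq y$ implies $x\preceq y$, and $Z=\bigcup_nh(Y\restr n)$ is an infinite list
computable from $Y$. Moreover:
\begin{equation}\label{eq:entries}
\parbox{10.5cm}{Each entry $z$ of $Z$ is an initial segment of $Y$, or else satisfies
$a\prec z\preceq b$ for some link $a\ast s\subset Y$ to $b$.}
\end{equation}

\head{Modules and certificates}
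A \emph{module} is a finite sequence $\alpha=((e_1,k_1),\dots,(e_r,k_r))$ with
$e_1<\dots<e_r$. The numbers $e_i$ are its \emph{indices}. If $r>0$, we write
$\alpha^-=\alpha\restr(r-1)$, $\Gamma_\alpha=\Gamma_{e_r}$ and $k(\alpha)=k_r$. We say that
$\alpha$ is \emph{left of} $\beta$ if the two are incompatible and $\alpha$ has the
lexicographically smaller entry at the first place where they differ.

Every string is an \emph{$\emptyset$-certificate}, and as such is its own \emph{stem}. For
$\alpha\neq\emptyset$ the $\alpha$-certificates are declared during the construction, and
are numbered $0,1,\dots$ in order of declaration. The $\alpha$-certificate $c$ with number
$n$ comes with the following data.
\begin{itemize}
\item A \emph{stem} $\sigma\subset c$ with $|\sigma|\geq k(\alpha)$. Distinct
$\alpha$-certificates have distinct stems.
\item A \emph{value}, which is a binary string of length $n$.
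\item A finite set of \emph{members}, which are $\alpha^-$-certificates $x\prec c$ whose
stems extend $\sigma$. The \emph{cone} of a member is the $\Gamma_\alpha$-image of its
stem. The cones of the members are pairwise incompatible.
\end{itemize}
Two members $x_0,x_1$ are designated as \emph{free}. The others are divided into
\emph{groups}, one for each $j\leq|\sigma|$. The $j$th group has $2^{2^{i+1}}$ members,
where $i=\la\alpha,\sigma,j\ra$. Let $K(\alpha,\sigma)$ be the total number of members, and
note that $K(\alpha,\sigma)>|\sigma|$.

A member of a group is \emph{waiting} until it is either \emph{discarded} or
\emph{assigned} a binary string. A string may be a member of several certificates, and its
status in each is kept separately.

\head{The functionals $\Phi_\alpha$}
For $\alpha\neq\emptyset$, the functional $\Phi_\alpha$ acts on a binary oracle by
repeating the following step. Suppose that the output so far has length $n$. Wait until the
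$\alpha$-certificate with number $n$ is declared, and until the oracle either extends one
of its cones or is incompatible with all of them.
\begin{itemize}
\item If the oracle is incompatible with all of them, append $0$.
\item If it extends the cone of the free member $x_d$, append $d$.
\item If it extends the cone of a member of a group, wait until that member ceases to be
waiting. If this is because it is discarded, append $0$. If it is because it is assigned a
string $\eta$, append the bits of $\eta$ from position $n$ on. (We shall have $|\eta|>n$.)
\end{itemize}
Let $\Phi_\alpha^\gamma[s]$ be the output on the finite oracle $\gamma$ when only the
events before stage $s$ are used.

\head{Construction}
A \emph{request} is a tuple $(j,\beta,c_0,\dots,c_r,b)$, where $j\in\omega$, $\beta$ is a
module of length $r$, and the other entries are strings. Devote each stage to a non-empty
module or to a request, so that each of these receives infinitely many stages.

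\smallskip\emph{Stage $s$ is devoted to a module $\alpha$.}
Let $n$ be the number of $\alpha$-certificates declared so far. A string $\sigma$ is
\emph{available} if $|\sigma|\geq k(\alpha)$, it is not yet the stem of an
$\alpha$-certificate, and there are an $s$-small string $y\supseteq\sigma$, a binary string
$v$ of length $n$, and $K(\alpha,\sigma)$ many $s$-small $\alpha^-$-certificates
$x\preceq y$, such that:
\begin{itemize}
\item the stems of these $x$ extend $\sigma$ and have pairwise incompatible
$\Gamma_\alpha$-images;
\item $\Phi_\alpha^\gamma[s]=v$ whenever $\gamma$ is one of these images or is
$\Gamma_\alpha^y$.
\end{itemize}
Let $t$ be the last stage at which an $\alpha$-certificate was declared, or $0$ if there is
none. Suppose that $\varphi_{k(\alpha)}(t)$ converges within $s$ steps to a number less
than $s$, and that some string is available. Take the available $\sigma$ with least code,
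and declare $y\ast s$ an $\alpha$-certificate with stem $\sigma$, value $v$, and the
strings $x$ as members. Choose the free members and the groups in any effective way.

\smallskip\emph{Stage $s$ is devoted to a request $(j,\beta,c_0,\dots,c_r,b)$.}
Write $a=c_0$. We act only if all of these strings are $s$-small and the following hold.
\begin{itemize}
\item[(L1)] Each $c_i$ is a $(\beta\restr i)$-certificate, $c_{i-1}$ is a waiting member of
the $j$th group of $c_i$ for $1\leq i\leq r$, and $c_r\preceq b$.
\item[(L2)] $\Xi_j^{h(b)}(|a|)$ is defined and less than $s$.
\item[(L3)] No initial segment of $a$ is a $j$-link.
\item[(L4)] $|a|\geq j$, and every $z$ with $a\prec z\preceq b$ extends $a\restr j$.
\item[(L5)] For $1\leq i\leq r$, the values of the $(\beta\restr i)$-certificates $z$ with
$a\prec z\preceq b$ are pairwise compatible.
\item[(L6)] If a module $\alpha$ has code at most $j$, and is left of $\beta$ or properly
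extends $\beta$, then no $z$ with $a\prec z\preceq b$ is an $\alpha$-certificate.
\end{itemize}
In this case declare $a\ast s$ a link to $b$. We call it a \emph{$j$-link of type $\beta$}.
For $1\leq i\leq r$, let $\eta_i$ be the longest of the values in (L5) followed by $0$, and
assign $\eta_i$ to the member $c_{i-1}$ of $c_i$. Note that $\eta_i$ properly extends the
value of $c_i$, and that $|\eta_i|$ is at most the number of $(\beta\restr i)$-certificates
declared so far. Note also that the stem of every $c_i$ is an initial segment of $a$.

\smallskip\emph{At the end of every stage $s$} we treat each existing group as follows.
Suppose that it is the $j$th group of the $\alpha$-certificate with stem $\sigma$, and let
$i=\la\alpha,\sigma,j\ra$. The \emph{weight} of a set of its members is the measure of
those $A\in2^\omega$ for which $\Gamma_\alpha(\Theta^{A\restr s})$ extends one of their
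cones. If the members not yet discarded have weight greater than $2^{-i}$, divide them into
two halves of equal size, and discard a half of weight greater than $2^{-i-1}$. This rule
takes no account of assignments.

\head{Verification}
The cones in a group are pairwise incompatible, so the group with code $i$ is halved fewer
than $2^{i+1}$ times. Hence the halving is always possible, and \emph{every group has a
member which is never discarded}. Let $V_i$ be the class of those $A$ for which
$\Gamma_\alpha(\Theta^A)$ extends the cone of such a member, and let $V_i=\emptyset$ if no
group has code $i$. Then $\{V_i\}$ is a Demuth test.

Call a module $\alpha$ \emph{dense} if the stems of the $\alpha$-certificates are dense
along $Y$. The empty module is dense, and so is every initial segment of a dense module. If
$\alpha$ is dense then, by genericity, the initial segments of $Y$ include
$\alpha$-certificates with arbitrarily long stems. If $\alpha$ is not dense, then for all
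large $m$ only finitely many $\alpha$-certificates have stems compatible with $Y\restr m$,
since each stem is used at most once.

\begin{lem}\label{le:dich}
Let $\beta$ be dense, and let $e$ exceed all indices of $\beta$. If no module
$\beta\ast(e,k)$ is dense, then:
\begin{itemize}
\item[(i)] the modules $\beta\ast(e,k)$, $k\in\omega$, have altogether only finitely many
certificates whose stems are initial segments of $Y$;
\item[(ii)] if $\Gamma_e^Y$ is total then it is computable from $Z$.
\end{itemize}
\end{lem}

\begin{proof}
Write $G=\Gamma_e^Y$. An \emph{$(m,K)$-configuration} consists of a string
$y\supseteq Y\restr m$ and $K$ many $\beta$-certificates $x\preceq y$, whose stems extend
$Y\restr m$ and have pairwise incompatible $\Gamma_e$-images.

Suppose first that, for some $m$ and $K$, there is no $(m,K)$-configuration. If
$\sigma\subset Y$ is the stem of a $\beta\ast(e,k)$-certificate, then
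$k\leq|\sigma|<\max\{m,K\}$. This gives (i). Now let $G$ be total. We claim that there is
$m'$ such that $\Gamma_e^\rho\subset G$ whenever $\rho\supseteq Y\restr m'$ is the stem of
a $\beta$-certificate occurring in $Z$. Otherwise we could successively choose $K$ many
$\beta$-certificates in $Z$, with stems extending $Y\restr m$, such that the image of each
stem disagrees with $G$ but agrees with $G$ beyond the lengths of the earlier images.
Together with a long initial segment of $Y$, these would form an $(m,K)$-configuration.
Since $\beta$ is dense, $G$ is the union of the strings $\Gamma_e^\rho$ in the claim. This
gives (ii).

Now suppose that configurations exist for all $m$ and $K$. We show that some
$\beta\ast(e,k)$ is dense. Every initial segment of $Y$ has extensions with arbitrarily
long $\Gamma_e$-images, so $G$ is total by genericity. Since $X$ is Demuth random, there is
$k_0$ such that $X\notin V_{\la\alpha,\sigma,j\ra}$ for all $\sigma$, all $j$ and all
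$\alpha=\beta\ast(e,k)$ with $k\geq k_0$. Call these modules \emph{relevant}. If a member
of a group of a relevant module has a cone which is an initial segment of $G$, then that
member is eventually discarded.

We define an increasing function $f\leq_TY$. Given $t$, find $m\geq t$ such that
$\Gamma_e^{Y\restr m}$ is longer than all cones of all certificates declared by stage $t$.
Let $K$ bound $K(\alpha,\sigma)$ for all $\alpha$ and $\sigma$ with codes at most $t$, and
search for an $(m,K)$-configuration. Choose $f(t)>t$ so large that:
\begin{itemize}
\item the strings in this configuration are $f(t)$-small;
\item in the groups created for relevant modules by stage $t$, every member whose cone is
an initial segment of $G$ is discarded before stage $f(t)$.
\end{itemize}
This function has the following property.
\begin{equation}\label{eq:avail}
\parbox{10.5cm}{Let $\alpha$ be relevant, and let $\sigma\subset Y$ with
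$|\sigma|\geq k(\alpha)$ never be the stem of an $\alpha$-certificate. Suppose that both
have codes at most $t$, that $s\geq f(t)$ is devoted to $\alpha$, and that no
$\alpha$-certificate is declared strictly between stages $t$ and $s$. Then $\sigma$ is
available at stage $s$.}
\end{equation}
To see this, let $n$ be the number of $\alpha$-certificates declared before stage $s$. On
the oracle $\Gamma_e^{Y\restr m}$, none of them holds up the computation of
$\Phi_\alpha[s]$, and no string assigned so far to one of their members is longer than $n$.
So the output has length exactly $n$, and it is the same on all extensions of this oracle.
The configuration therefore supplies the required strings $y$ and $x$.

Since $Y$ is not high, there is an increasing computable function which is not dominated by
$f\circ f$. Choose an index $k\geq k_0$ for it, and let $\alpha=\beta\ast(e,k)$. By
\eqref{eq:avail}, infinitely many $\alpha$-certificates are declared. Let
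$t_0<t_1<\cdots$ be the stages at which this happens, so that $\varphi_k(t_n)<t_{n+1}$. We
have $t_{n+1}\geq f(t_n)$ for infinitely many $n$. For otherwise, given any large $u$ and
taking $n$ with $t_{n-1}<u\leq t_n$, we would have $t_n<f(u)$ and
\[
\varphi_k(u)\leq\varphi_k(t_n)<t_{n+1}<f(t_n)<f(f(u)).
\]
Suppose that some $\sigma\subset Y$ with $|\sigma|\geq k$ is never the stem of an
$\alpha$-certificate. By \eqref{eq:avail} it is available at infinitely many of the stages
$t_n$. At each of these a new stem with a smaller code is chosen, which is impossible. So
$\alpha$ is dense.
\end{proof}

We define the \emph{true} modules by recursion. The empty module is true. If $\beta$ is
true, then so is $\beta\ast(e,k)$ for the lexicographically least pair $(e,k)$ which makes
this a dense module, provided that there is such a pair.

\begin{lem}\label{le:common}
Let $\alpha\neq\emptyset$ be true. Then $H=\Phi_\alpha(\Gamma_\alpha^Y)$ is total and
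incomputable, and all but finitely many $\alpha$-certificates in $Z$ have values which are
initial segments of $H$. Moreover $H\leq_TZ$.
\end{lem}

\begin{proof}
By the definition of availability, if an $\alpha$-certificate is an initial segment of $Y$
then its value is an initial segment of $H$. There are infinitely many such certificates,
so $H$ is total. The stems of the two free members of an $\alpha$-certificate have
incompatible images under $\Phi_\alpha\circ\Gamma_\alpha$. Since $\alpha$ is dense, the
strings whose images disagree with $H$ are dense along $Y$. If $H$ were computable, they
would form a c.e.\ set, contradicting genericity.

By (L3), for each $j$ at most one $j$-link is an initial segment of $Y$. We claim that only
finitely many links along $Y$ have a type which is left of $\alpha$. Such a type extends a
module $(\alpha\restr i)\ast(e,k)$, where $i<|\alpha|$ and $(e,k)$ is lexicographically
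less than $\alpha(i)=(e',k')$. None of these modules is dense. Altogether they have only
finitely many certificates with stems along $Y$: for $e<e'$ this is Lemma
\ref{le:dich}(i), and for $e=e'$ there are only finitely many $k$ to consider. A $j$-link
along $Y$ of such a type uses the $j$th group of one of these certificates. So $j$ is
bounded, which proves the claim.

Thus all but finitely many links $a\ast s\subset Y$ are $j$-links with $j$ at least the
code of $\alpha$, and with a type $\beta$ which is not left of $\alpha$. Consider such a
link, to $b$ say. If $\alpha\not\subseteq\beta$, then by (L6) there is no
$\alpha$-certificate $z$ with $a\prec z\preceq b$. If $\alpha=\beta\restr i$, then the
values of all such certificates are initial segments of $\eta_i$. In this case the stem of
$c_{i-1}$ is an initial segment of $Y$, so $\Gamma^Y_\alpha$ extends the cone of
$c_{i-1}$. On this oracle $\Phi_\alpha$ first produces the value of $c_i$, by the definition
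of availability, and then extends it to $\eta_i$. Hence $\eta_i\subset H$.

By \eqref{eq:entries}, almost all $\alpha$-certificates in $Z$ therefore have values along
$H$. There are infinitely many of them, and their values have distinct lengths, so
$H\leq_TZ$.
\end{proof}

\begin{lem}\label{le:strict}
$Y\not\leq_TZ$.
\end{lem}

\begin{proof}
Suppose that $\Xi_j^Z=Y$. If $a\ast s\subset Y$ were a $j$-link to $b$, then $h(b)$ would be
an initial segment of $Z$, and (L2) would give $s=Y(|a|)<s$. So no $j$-link lies along $Y$.
By genericity there is $m\geq j$ such that no $j$-link is compatible with $Y\restr m$.

Let $\beta$ be the longest true module whose indices are all at most $j$, and let
$r=|\beta|$. By the definition of the true modules, none of the finitely many modules
$\alpha$ mentioned in (L6) is dense. Increasing $m$, we may assume that only finitely many
of their certificates extend $Y\restr m$. By (L3), (L4) and \eqref{eq:entries}, almost all
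entries of $Z$ extend $Y\restr m$. Using Lemma \ref{le:common}, we can therefore fix a tail
of $Z$ in which:
\begin{itemize}
\item every entry extends $Y\restr m$;
\item for $1\leq i\leq r$, the $(\beta\restr i)$-certificates have pairwise compatible
values;
\item no entry is a certificate for a module mentioned in (L6).
\end{itemize}

Choose a $\beta$-certificate $c_r\subset Y$ whose stem $\sigma$ is longer than $m$ and
longer than every entry of $Z$ before this tail. For $i=r,\dots,1$, let $c_{i-1}$ be a
member of the $j$th group of $c_i$ which is never discarded. The stems of all the $c_i$
extend $\sigma$. An assignment in the $j$th group of $c_i$ could only be made together with
a $j$-link extending $\sigma$, and there is no such link. So these members are waiting
forever.

The string $a=c_0$ occurs in $Z$ and extends $\sigma$, so it lies in the chosen tail. Let
$b\subset Y$ extend $c_r$ and be so long that $\Xi_j^{h(b)}(|a|)$ is defined. Then the
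request $(j,\beta,c_0,\dots,c_r,b)$ satisfies (L1)--(L6) at all large stages. So some
$a\ast s$ is declared a $j$-link, contrary to the choice of $m$.
\end{proof}

To finish, let $G=\Gamma_e^Y$ be total and incomputable, and let $\beta$ be the longest
true module whose indices are all less than $e$. If no $\beta\ast(e,k)$ is dense, then
$G\leq_TZ$ by Lemma \ref{le:dich}, and we take $H=G$. Otherwise some $\beta\ast(e,k)$ is
true, and Lemma \ref{le:common} provides $H$.
\end{proof}

\begin{coro}\label{co:meet}
Every 2-random degree bounds a 1-generic degree which has neither the meet property nor the
complementation property. If $\dg x$ is 3-random, then every 1-generic degree below $\dg x$
fails both properties, and every non-zero degree below $\dg x$ bounds such a degree.
\end{coro}

\begin{proof}
The statement about 3-random degrees follows from (F5), Theorem \ref{th:meet} and Corollary
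\ref{co:exact}. Now let $X_0\oplus X_1$ be 2-random, so that both halves are 2-random. If
$X_0$ is high, then $X_0\oplus\emptyset'\geq_T\emptyset''$ by (F5). In that case $X_1$ is
3-random by (F4), and so is not high. Thus one of the halves is not high. This half
computes a 1-generic set, to which Theorem \ref{th:meet} applies.
\end{proof}

\section{The theory of the lower cone}\label{se:cone}

Question 7 of \cite{BDL} asks whether the degrees below a sufficiently generic degree have
the same first order theory as the degrees below a sufficiently random degree. Shore
\cite{Sho} gave a negative answer by means of codings of arithmetic. Proposition
\ref{pr:cat} and Corollary \ref{co:meet} give a difference which involves no coding.

\begin{coro}
The sentence `every element has the meet property', that is,
\[
\forall y\,\forall z<y\ \exists g\leq y\
\big[\,g\neq0\ \wedge\ \forall h\,(h\leq g\wedge h\leq z\rightarrow h=0)\,\big],
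\]
is true in the degrees below any 3-generic degree and false in the degrees below any
2-random degree.
\end{coro}

There are high 2-random degrees, so our results do not determine the status of every
1-generic degree below a 2-random degree. The assumption that $Y$ is not high was used only
once, to choose $\varphi_k$ in Lemma \ref{le:dich}.

\begin{question}
Can a high 1-generic degree below a 2-random degree have the meet property?
\end{question}

\end{document}
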